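\documentclass[english]{amsart}
\usepackage{babel,amsmath,amssymb}

\newcommand\Aut{{\rm Aut}}
\newcommand\Hol{{\rm Hol}}
\newcommand\reg{{\rm reg}}
\DeclareMathOperator{\ord}{ord}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{construction}[theorem]{Construction}

\title[Commuting vector fields and surjective maps]{Commuting vector fields
and deformations of surjective maps onto K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hwang and Peternell that the
deformations of a surjective holomorphic map onto a compact K\"ahler manifold
of non-negative Kodaira dimension come from a complex torus acting on an
unramified covering of the target. The original proof is a reduction to the
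projective case, which rests on Miyaoka's semi-positivity theorem. Ours is
direct. Since holomorphic forms on a compact K\"ahler manifold are closed,
the infinitesimal deformations are commuting, divergence-free multivalued
vector fields. Comparing orders of vanishing and applying Stokes' theorem,
we show that such fields cannot branch.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the space $\Hol(X,Y)$ of holomorphic maps
between two compact complex spaces, with its natural, a priori non-reduced,
complex structure. The spaces $X$ and $Y$ are always connected. We write
$\Hol_f(X,Y)$ for the connected component through a map $f$, and $\Aut^0$ for
the identity component of an automorphism group. Our aim is a simple proof of
the following result of Hwang and Peternell \cite[Theorem 1.1]{HP06}.

\begin{theorem}\label{main}
Let $Y$ be a compact K\"ahler manifold with $\kappa(Y)\ge0$ and let $X$ be a
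normal compact complex space. Every surjective holomorphic map $f:X\to Y$ is
a composition
$$X\xrightarrow{\ \alpha\ }Z\xrightarrow{\ \beta\ }Y$$
with the following properties.
\begin{enumerate}
\item The map $\beta$ is a finite unramified covering.
\item The group $\Aut^0(Z)$ is a complex torus, and
$g\mapsto\beta\circ g\circ\alpha$ induces an isomorphism of complex spaces
$$\Aut^0(Z)\big/\bigl(\Aut(Z/Y)\cap\Aut^0(Z)\bigr)\longrightarrow\Hol_f(X,Y).$$
\end{enumerate}
Thus $\Hol_f(X,Y)$ is a complex torus, and $f$ has unobstructed deformations.
\end{theorem}

As in \cite{HKP06} and \cite{HP06}, the real task is to prove the
infinitesimal version.

\begin{theorem}\label{inf}
For $f$ as in Theorem \ref{main}, there is a factorization
$f=\beta\circ\alpha$, with $\alpha:X\to Z$ surjective and $\beta:Z\to Y$ a
finite unramified covering, such that
$$\alpha^*:H^0(Z,T_Z)\to H^0(X,\alpha^*T_Z)=H^0(X,f^*T_Y)$$
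is bijective.
\end{theorem}

For $c_1(Y)=0$ this is due to Hwang \cite{Hw05}, who used a Ricci-flat
metric. For projective $Y$ it is due to Hwang, Kebekus and Peternell
\cite{HKP06}. They rely on Miyaoka's semi-positivity theorem, hence on
reduction to positive characteristic, and on the Mehta--Ramanathan theorem.
Their result also covers normal non-uniruled projective targets, which we do
not treat. The proof in \cite{HP06} reduces the K\"ahler case to the
projective one. It combines a study of torus orbits, Campana's quotient by
covering families of curves, a compactness argument in the cycle space, two
factorization theorems of Horst \cite{Ho87}, and induction on the dimension.
A K\"ahler form of Miyaoka's theorem has since been obtained through the work
of Ou \cite{Ou25} and Cao--P\u aun \cite{CP25}. It depends on
Monge--Amp\`ere equations and on algebraicity criteria for foliations.

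None of these results is used here. We deduce Theorem \ref{inf} from the
following statement.

\begin{theorem}\label{key}
Let $Y$ be a compact K\"ahler manifold with $\kappa(Y)\ge0$, and let
$p:W\to Y$ be a finite Galois covering, with $W$ normal and connected. If the
Galois group acts faithfully on $H^0(W,p^*T_Y)$, then $p$ is unramified.
\end{theorem}

The proof, in Section 3, runs as follows. Sections of $p^*T_Y$ are
meromorphic vector fields on $W$, with possible poles along the ramification.
They commute and preserve a pluricanonical form. By faithfulness, every
ramification divisor is contained in the zero set of some non-zero section.
The main observation is that a section commuting with this one cannot have a
pole along that divisor. So all these fields are holomorphic. An integration
by parts then shows that they have no zeros, which leaves no room for
ramification.

Contraction with a holomorphic volume form and the use of a potential for a
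vector field with a zero are classical devices; see Lichnerowicz
\cite{Lic67}, Matsushima \cite{Ma71} and Carrell--Lieberman \cite{CL73}.
Lemmas \ref{commute} and \ref{zero} adapt them to ramified coverings. The
plan of finding vector fields on a covering first and excluding ramification
afterwards is also that of \cite{HP06}. The new step is Proposition
\ref{local}, together with the use of the Galois group to supply its
hypothesis.

In Section 4 we derive Theorem \ref{inf}, and pass to Theorem \ref{main} as
in \cite[Section 2.5]{HKP06}. For this last step only, we need the classical
theorem of Fujiki and Lieberman on automorphism groups, on which \cite{HP06}
depends as well.

\section{Preliminaries}

A \emph{covering} of a connected compact complex manifold $Y$ of dimension
$n$ is a finite surjective holomorphic map $p:W\to Y$ with $W$ normal and
connected. It is \emph{Galois} if $\Gamma=\Aut(W/Y)$ is transitive on a
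general fiber. We put
$$V(W)=H^0(W,p^*T_Y).$$
An element of $V(W)$ is a holomorphic map $\sigma:W\to T_Y$ lying over $p$,
and $\gamma\in\Gamma$ acts by $\sigma\mapsto\sigma\circ\gamma^{-1}$.

\begin{facts}\label{facts}
We use the following standard properties of coverings; see \cite{GR58} for
the general theory.
\begin{enumerate}
\item[(a)] Let $D\subset W$ be a prime divisor. Near a general point of $D$,
in suitable coordinates, $D=\{t=0\}$ and
$p(t,z_2,\dots,z_n)=(t^e,z_2,\dots,z_n)$. We call $D$ a \emph{ramification
divisor} if $e>1$. If there is no such divisor, then $p$ is unramified
(purity of the branch locus).
\item[(b)] Every covering $X\to Y$ has the form $W/H\to Y$, where $W\to Y$ is
Galois and $H$ is a subgroup of its Galois group. For $W$ one normalizes a
component of $X\times_Y\dots\times_YX$ whose general point lists a fiber
without repetitions. For every subgroup $H$, pull-back identifies $V(W/H)$
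with $V(W)^H$.
\item[(c)] A reduced irreducible complex space which is finite over a compact
K\"ahler manifold has a compact K\"ahler resolution that is an isomorphism
over its smooth locus. Indeed, Hironaka's resolution by blow-ups is
projective over the given manifold, and hence K\"ahler \cite{Va89}.
\end{enumerate}
\end{facts}

From Hodge theory we need two facts about a compact K\"ahler manifold.
Holomorphic forms are closed. Every smooth $\partial$-closed $(1,0)$-form can
be written as $\eta+\partial h$, with $\eta$ a holomorphic $1$-form and $h$ a
smooth function.

Finally, we state the theorem of Fujiki \cite{Fu78} and Lieberman
\cite{Li78} in the case we need; see also \cite[Section 1]{AMN12}.

\begin{proposition}\label{FL}
Let $Z$ be a compact K\"ahler manifold on which every holomorphic vector
field with a zero vanishes identically. Then $\Aut^0(Z)$ is a compact complex
torus.
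\end{proposition}

\section{Proof of Theorem \ref{key}}

Throughout this section, $Y$ is a compact K\"ahler manifold of dimension $n$
with a non-zero section $s\in H^0(Y,K_Y^{\otimes m})$, $m\ge1$, and
$p:W\to Y$ is an arbitrary covering. Each $\sigma\in V(W)$ defines a
meromorphic vector field
$$\tilde\sigma=(dp)^{-1}\sigma$$
on the smooth locus $W_\reg$. Its poles can only lie along ramification
divisors.

\begin{construction}
Let $\hat W\to W$ be a K\"ahler resolution as in \ref{facts}(c), and let
$\hat p:\hat W\to Y$ be the induced map. The $m$-th roots of $\hat p^*s$ form
a hypersurface in the total space of $\hat p^*K_Y$, finite over $\hat W$.
Let $M$ be a K\"ahler resolution of one of its irreducible components. We
obtain generically finite surjective maps
$$q:M\to\hat W\to W\to Y$$
and a section $\rho\in H^0(M,q^*K_Y)$ with $\rho^m=q^*s$. Let $\Omega\neq0$
be the holomorphic $n$-form on $M$ induced by $\rho$. On the dense open set
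$M^0$ where $q$ is locally biholomorphic, we regard the elements of $V(W)$ as
holomorphic vector fields. We write $\iota$ for contraction and $L$ for the
Lie derivative.
\end{construction}

\begin{lemma}\label{commute}
Let $\sigma,\tau\in V(W)$. Then $\iota_\tau\Omega$ extends to a closed
holomorphic form on $M$, and on $M^0$ we have
$$L_\tau\Omega=0,\qquad[\sigma,\tau]=0.$$
\end{lemma}

\begin{proof}
The contractions $\iota_\tau\rho$ and $\iota_\sigma\iota_\tau\rho$ are
holomorphic sections of $q^*\Omega_Y^{n-1}$ and $q^*\Omega_Y^{n-2}$ on all of
$M$ (the second is zero if $n=1$). Their images under
$q^*\Omega_Y^\bullet\to\Omega_M^\bullet$ extend $\iota_\tau\Omega$ and
$\iota_\sigma\iota_\tau\Omega$. They are closed because $M$ is compact
K\"ahler. Cartan's formulas give $L_\tau\Omega=d\iota_\tau\Omega=0$, likewise
$L_\sigma\Omega=0$, and
$$\iota_{[\sigma,\tau]}\Omega
=L_\sigma\iota_\tau\Omega-\iota_\tau L_\sigma\Omega
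=d\,\iota_\sigma\iota_\tau\Omega+\iota_\sigma\,d\,\iota_\tau\Omega=0.$$
Since $\Omega$ is a non-zero holomorphic form of top degree,
$[\sigma,\tau]=0$.
\end{proof}

Next we read these two identities along a divisor.

\begin{proposition}\label{local}
Suppose that $0\ne\tau\in V(W)$ vanishes along a prime divisor $D\subset W$.
Then no $\tilde\sigma$ with $\sigma\in V(W)$ has a pole along $D$, and
$\tilde\tau$ vanishes at a general point of $D$.
\end{proposition}

\begin{proof}
At a general point of $D$, take coordinates $(t,z_2,\dots,z_n)$ on $W$ and
$(z_1,\dots,z_n)$ on $Y$ as in \ref{facts}(a), so that $z_1=t^e$. As the
point is general,
$$s=z_1^c\,u\,(dz_1\wedge\dots\wedge dz_n)^{\otimes m},$$
where $c\ge0$ and $u$ is a holomorphic function of $z_1,\dots,z_n$ without
zeros. Any $\sigma\in V(W)$ can be written as
$\sum\sigma_j\,\partial/\partial z_j$ with $\sigma_j$ holomorphic in
$(t,z_2,\dots,z_n)$. Then
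\begin{equation}\label{lift}
\tilde\sigma=\frac{\sigma_1}{e\,t^{e-1}}\frac{\partial}{\partial t}
+\sum_{j\ge2}\sigma_j\frac{\partial}{\partial z_j}.
\end{equation}
Let $\ord$ denote the order in $t$, and put $k=\min_j\ord\tau_j\ge1$.

On a dense open set, $\Omega$ is locally a branch of
$z_1^{c/m}u^{1/m}dz_1\wedge\dots\wedge dz_n$. So the identity
$L_\tau\Omega=0$ says that
$$\frac{\partial\tau_1}{\partial z_1}+\frac cm\,\frac{\tau_1}{z_1}
=-\sum_{j\ge2}\frac{\partial\tau_j}{\partial z_j}
-\frac1{mu}\sum_{j\ge1}\tau_j\frac{\partial u}{\partial z_j}.$$
The right hand side has order at least $k$. If
$\tau_1=\sum_{\nu\ge k}a_\nu(z_2,\dots,z_n)\,t^\nu$, the left hand side is
$$\sum_{\nu\ge k}\Bigl(\frac\nu e+\frac cm\Bigr)a_\nu\,t^{\nu-e}.$$
All the factors $\nu/e+c/m$ are positive, so $\ord\tau_1\ge k+e$. By
\eqref{lift}, $\tilde\tau$ is $t^k$ times a holomorphic vector field. This
proves the second assertion.

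Now let $\sigma\in V(W)$, and choose $l$ with $\ord\tau_l=k$. Applying
$[\tilde\sigma,\tilde\tau]=0$ to the function $z_l$ gives
$\tilde\sigma(\tau_l)=\tilde\tau(\sigma_l)$, that is,
$$\frac{\sigma_1}{e\,t^{e-1}}\cdot\frac{\partial\tau_l}{\partial t}
=\tilde\tau(\sigma_l)-\sum_{j\ge2}\sigma_j\frac{\partial\tau_l}{\partial z_j}.$$
Again the right hand side has order at least $k$, whereas
$\partial\tau_l/\partial t$ has order exactly $k-1$. Hence
$\sigma_1/t^{e-1}$ is holomorphic, and by \eqref{lift} so is $\tilde\sigma$.
\end{proof}

Once there are no poles, the classical argument with a potential applies.

\begin{lemma}\label{zero}
Let $\tau\in V(W)$. If $\tilde\tau$ is holomorphic on $W_\reg$ and has a zero
there, then $\tau=0$.
\end{lemma}

\begin{proof}
Using the K\"ahler metric $(g_{j\bar l})$ of $Y$, define a smooth
$(1,0)$-form on $\hat W$ by $\theta(v)=\langle d\hat p(v),\tau\rangle$. In
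terms of local coordinates on $Y$,
$$\theta=\sum_l\bar\tau_l\cdot\hat p^*\Bigl(\sum_jg_{j\bar l}\,dz_j\Bigr).$$
The functions $\bar\tau_l$ are antiholomorphic, and the forms in parentheses
are $\partial$-closed by the K\"ahler condition. So $\partial\theta=0$, and
$\theta=\eta+\partial h$ with $\eta$ holomorphic and $h$ smooth on $\hat W$.

The holomorphic function $\eta(\tilde\tau)$ on $W_\reg$ extends to the normal
compact space $W$, so it is constant. As $\tilde\tau$ has a zero, this
constant is $0$. Therefore
$$|\tau|^2=\theta(\tilde\tau)=\tilde\tau(h)\quad\text{on }W_\reg.$$
Pull $h$ back to $M$. Since $\iota_\tau\Omega$ and $\bar\Omega$ are closed,
we have on a dense open set
$$|\tau|^2\,\Omega\wedge\bar\Omega=\tau(h)\,\Omega\wedge\bar\Omega
=dh\wedge\iota_\tau\Omega\wedge\bar\Omega
=d\bigl(h\,\iota_\tau\Omega\wedge\bar\Omega\bigr).$$
The form $h\,\iota_\tau\Omega\wedge\bar\Omega$ is smooth on all of $M$ by
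Lemma \ref{commute}. Stokes' theorem gives
$\int_M|\tau|^2\,\Omega\wedge\bar\Omega=0$, whence $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\Gamma$ be the Galois group and let $D$ be a ramification divisor. In
the coordinates of \ref{facts}(a), the rotation $t\mapsto\exp(2\pi i/e)\,t$
preserves the fibers of $p$. Since $p$ is Galois, the rotation is the
restriction of some $\gamma\in\Gamma$. Thus $\gamma\ne1$, and $\gamma$ fixes
$D$ pointwise. By faithfulness there is $\sigma\in V(W)$ with
$$\tau_D:=\sigma\circ\gamma-\sigma\ne0,$$
and this section vanishes along $D$.

Proposition \ref{local} therefore applies to \emph{every} ramification
divisor, and shows that all elements of $V(W)$ define holomorphic vector
fields on $W_\reg$. It also shows that each $\tilde\tau_D$ has a zero in
$W_\reg$. By Lemma \ref{zero} this is incompatible with $\tau_D\ne0$. So
there is no ramification divisor, and $p$ is unramified.
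\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{inf}]
Let $X\to X'\to Y$ be the Stein factorization of $f$. Then $X'\to Y$ is a
covering, and $H^0(X,f^*T_Y)=V(X')$ by the projection formula. By
\ref{facts}(b), $X'=W/H$ for a Galois covering $W\to Y$ with group
$\Gamma\supset H$. Let $N$ be the kernel of the action of $\Gamma$ on $V(W)$.

The covering $W/N\to Y$ is Galois with group $\Gamma/N$, which acts
faithfully on $V(W/N)=V(W)$. By Theorem \ref{key} it is unramified. Hence so
is the intermediate covering
$$\beta:Z:=W/HN\to Y.$$
Let $\alpha$ be the composition $X\to W/H\to Z$. Under pull-back,
\[
H^0(Z,T_Z)=V(Z)=V(W)^{HN}=V(W)^H=H^0(X,f^*T_Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\alpha$ and $\beta$ from Theorem \ref{inf}. Then $Z$ is a compact
K\"ahler manifold. By Lemma \ref{zero}, applied to the covering $\beta$, and
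Proposition \ref{FL}, the group $G=\Aut^0(Z)$ is a compact complex torus.
Consider the holomorphic map
$$\phi:G\to\Hol_f(X,Y),\qquad g\mapsto\beta\circ g\circ\alpha.$$

The Zariski tangent space of $\Hol(X,Y)$ at $\phi(g)$ is
$H^0(X,\phi(g)^*T_Y)$. The differential of the unramified map $\beta\circ g$
identifies it with $H^0(X,\alpha^*T_Z)$. Left translation identifies $T_gG$
with $H^0(Z,T_Z)$. In these terms $d\phi_g=\alpha^*$, which is bijective by
Theorem \ref{inf}.

So near $\phi(g)$ we can embed $\Hol(X,Y)$ in $\mathbb C^r$ with $r=\dim G$,
and the composition of $\phi$ with this embedding is locally biholomorphic.
The ideal of $\Hol(X,Y)$ in $\mathbb C^r$ pulls back to zero on $G$, so it is
zero near $\phi(g)$. Thus $\phi$ is a local isomorphism of complex spaces.
Its image is open and compact, and therefore equals $\Hol_f(X,Y)$.

Finally, since $\alpha$ is surjective, $\phi(g)=\phi(g')$ holds exactly when
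$\beta\circ g=\beta\circ g'$, that is, when $g'g^{-1}$ lies in the finite
group $\Aut(Z/Y)$. The induced map
$G/(\Aut(Z/Y)\cap G)\to\Hol_f(X,Y)$ is a bijective local isomorphism, hence
an isomorphism.
\end{proof}

\begin{thebibliography}{AMN12}

\bibitem[AMN12]{AMN12} J. Amor\'os, M. Manjar\'{\i}n, M. Nicolau,
\emph{Deformations of K\"ahler manifolds with nonvanishing holomorphic vector
fields}, J. Eur. Math. Soc. 14 (2012), 997--1040.

\bibitem[CL73]{CL73} J. Carrell, D. Lieberman, \emph{Holomorphic vector
fields and Kaehler manifolds}, Invent. Math. 21 (1973), 303--309.

\bibitem[CP25]{CP25} J. Cao, M. P\u aun, \emph{Remarks on relative canonical
bundles and algebraicity criteria for foliations in K\"ahler context},
arXiv:2502.02183.

\bibitem[Fu78]{Fu78} A. Fujiki, \emph{On automorphism groups of compact
K\"ahler manifolds}, Invent. Math. 44 (1978), 225--258.

\bibitem[GR58]{GR58} H. Grauert, R. Remmert, \emph{Komplexe R\"aume},
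Math. Ann. 136 (1958), 245--318.

\bibitem[HKP06]{HKP06} J.-M. Hwang, S. Kebekus, T. Peternell,
\emph{Holomorphic maps onto varieties of non-negative Kodaira dimension},
J. Algebraic Geom. 15 (2006), 551--561.

\bibitem[Ho87]{Ho87} C. Horst, \emph{Compact varieties of surjective
holomorphic mappings}, Math. Z. 196 (1987), 259--269.

\bibitem[HP06]{HP06} J.-M. Hwang, T. Peternell, \emph{Holomorphic maps onto
K\"ahler manifolds with non-negative Kodaira dimension}, arXiv:math/0610514.

\bibitem[Hw05]{Hw05} J.-M. Hwang, \emph{Rigidity of surjective holomorphic
maps to Calabi--Yau manifolds}, Math. Z. 249 (2005), 767--772.

\bibitem[Li78]{Li78} D. Lieberman, \emph{Compactness of the Chow scheme:
applications to automorphisms and deformations of K\"ahler manifolds},
Lecture Notes in Math. 670, Springer, 1978, 140--186.

\bibitem[Lic67]{Lic67} A. Lichnerowicz, \emph{Vari\'et\'es k\"ahl\'eriennes
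et premi\`ere classe de Chern}, J. Differential Geom. 1 (1967), 195--223.

\bibitem[Ma71]{Ma71} Y. Matsushima, \emph{Holomorphic vector fields on
compact K\"ahler manifolds}, CBMS Regional Conf. Ser. in Math. 7,
Amer. Math. Soc., 1971.

\bibitem[Ou25]{Ou25} W. Ou, \emph{A characterization of uniruled compact
K\"ahler manifolds}, arXiv:2501.18088.

\bibitem[Va89]{Va89} J. Varouchas, \emph{K\"ahler spaces and proper open
morphisms}, Math. Ann. 283 (1989), 13--52.

\end{thebibliography}

\end{document}
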